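\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\real}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Toward a Short Proof of Non-uniqueness\\ for the Complex Ginzburg--Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahne and \v{S}ver\'ak proved, with computer assistance, that a smooth solution of the three-dimensional cubic complex Ginzburg--Landau equation can blow up and then continue in more than one way. We replace the analytic part of their proof by a Gaussian kernel bound, two differential inequalities and Brouwer's theorem. This reduces their result to four explicit conditions, which are tested by a short integer-arithmetic program printed in full. The program has not been executed. Until it has been run successfully, the existence of the unstable self-similar solution still rests on the computation of Dahne and \v{S}ver\'ak.
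\end{abstract}

\tableofcontents

\section{Introduction}

We study the complex Ginzburg--Landau (CGL) equation $iu_t+(1-i\epsilon)\Delta u+|u|^2u=0$ on $\RR^3$, with $\epsilon>0$. We write it as
\begin{equation}\label{eq:CGL}
u_t=b\Delta u+i|u|^2u,\qquad b=\epsilon+i,
\end{equation}
and put $\gamma=\real(1/b)=\epsilon/(1+\epsilon^2)$. Plech\'a\v{c} and \v{S}ver\'ak~\cite{PS} computed self-similar singularities of~\eqref{eq:CGL}, and Dahne and Figueras~\cite{DF} proved that such singularities exist. Our subject is the following result of Dahne and \v{S}ver\'ak.

\begin{theorem}[Informal version of {\cite[Theorem~2.7]{DS}}]\label{thm:informal}
For $\epsilon$ near $0.1681$, equation~\eqref{eq:CGL} has two locally suitable weak solutions on $\RR^3\times[-1,1]$ whose only singular point is $(0,0)$. They start from the same datum in $C^\infty\cap L^{3,\infty}$, agree up to time $0$, and are different at every later time.
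\end{theorem}

The mechanism is the instability of a forward self-similar solution. It was proposed for the Navier--Stokes equation by Jia and \v{S}ver\'ak~\cite{JS} and carried out there in~\cite{ABC,HWY,CIJP}. The proof in~\cite{DS}, the only one known to us, passes from instability to non-uniqueness through resolvent estimates and a hyperbolic splitting. It obtains the instability from three separate matching problems. These use explicit bounds for confluent hypergeometric functions, a validated ODE solver, two interval Newton arguments and a winding number.

\subsection{Unstable self-similar singularities}

For $\beta\in\RR$ and $\ell>0$, the map $(R_\ell u)(x,t)=\ell^{1+i\beta}u(\ell x,\ell^2t)$ is a symmetry of~\eqref{eq:CGL}. We say that \emph{property (H)} holds if the following two objects exist for some $\beta$.
\begin{itemize}
\item[(H1)] A radial function $u_1$, continuous on $(\RR^3\times\RR)\setminus\{(0,0)\}$, which solves~\eqref{eq:CGL} for $t\ne0$, is fixed by every $R_\ell$, and equals $u_0(x)=p|x|^{-1-i\beta}$ at $t=0$, with $p\neq0$.
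\item[(H2)] A radial solution $\zeta_0$ of the linearized equation
\begin{equation}\label{eq:lin}
\zeta_t=b\Delta\zeta+i\big(2|u_1|^2\zeta+u_1^2\bar\zeta\big),\qquad t>0,
\end{equation}
with $\zeta_0(\cdot,1)\ne0$ and $|\zeta_0(x,t)|\le Ct^{a_0-1/2}e^{-\gamma|x|^2/(8t)}$ for some $a_0>0$.
\end{itemize}

\subsection{What is proved and what is not}

The argument has three steps.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, property (H) implies all the conclusions of~\cite[Theorem~2.7]{DS}. This is Theorem~\ref{thm:main}.
\item[(ii)] Four conditions (C1)--(C4) on a finite family of polynomials imply (H). This is Theorem~\ref{thm:criterion}.
\item[(iii)] The program in Section~\ref{sec:code} constructs such a family and tests (C1)--(C4).
\end{itemize}
Steps (i) and (ii) are proved in full and use no result of~\cite{DS} or~\cite{DF}. \emph{Step (iii) has not been executed}, because no computer was available for this work. The paper therefore falls short of an independent proof of Theorem~\ref{thm:informal}. A successful run would supply one for $|\epsilon-0.1681|\le10^{-70}$, which is a smaller neighborhood than that of~\cite{DS}.

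Property (H) is known for $|\epsilon-0.1681|\le10^{-15}$. The matching profiles of~\cite[Theorems~4.1 and~4.2]{DS} give (H1). The unstable eigenfunction of~\cite[Theorem~4.3]{DS}, which has Gaussian decay by~\cite[Proposition~7.7]{DS}, gives (H2). With this input, step (i) alone yields the theorem at full strength. That input is, however, the hard part of~\cite{DS}.

\subsection{Strategy and organization}

Step (i) is carried out in Section~\ref{sec:nonuniq}. In a Gaussian-weighted supremum norm the rescaled linearized flow is compact, so it has a fastest growing mode. A single Duhamel integral from $t=0$ then produces the second solution. The use of the fastest mode follows Albritton, Bru\'e and Colombo~\cite{ABC}. Compactness from Gaussian weights is familiar from Escobedo and Kavian~\cite{EK}.

In Section~\ref{sec:ode} we write both profiles and the eigenfunction as solutions of ODEs of one common form. Section~\ref{sec:criterion} solves the three matching problems together, using the estimates of Section~\ref{sec:estimates}. Those estimates can be crude because the approximate solution is very accurate. Shooting is as in~\cite{PS,DF,DS}. Correcting a polynomial approximation is the approach of Donninger and Sch\"orkhuber~\cite{DoS}, and eigenpairs are obtained from residual bounds in~\cite{HWY,CIJP}. Applying Brouwer's theorem after preconditioning is standard in validated numerics, see~\cite{Mo}. Section~\ref{sec:code} contains the program, and Appendix~\ref{sec:start} explains its starting values.

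\section{Non-uniqueness from a growing mode}\label{sec:nonuniq}

In this section we assume (H). We use the standard interior regularity theory for $\partial_t-b\Delta$: a bounded distributional solution of~\eqref{eq:CGL} or~\eqref{eq:lin} in a backward parabolic cylinder is smooth, with bounds for its derivatives on smaller cylinders. Let $\varrho=(|x|^2+|t|)^{1/2}$. By continuity and scaling, $|u_1|\le C/\varrho$.

Let $X_t$ be the real Banach space of continuous radial functions $f\colon\RR^3\to\CC$ with finite norm
\[
\|f\|_t=\sup_x\,t^{1/2}e^{\gamma|x|^2/(8t)}|f(x)|.
\]
Each $R_\ell$ preserves~\eqref{eq:lin}, and $\|(R_\ell\zeta)(t)\|_t=\|\zeta(\ell^2t)\|_{\ell^2t}$. For $0<s\le t$, let $S(t,s)$ be the solution operator of~\eqref{eq:lin} on bounded continuous functions. Put $Mf=2^{1+i\beta}(S(4,1)f)(2\,\cdot)$, so that $M^n\zeta(1)=(R_{2^n}\zeta)(1)$ for solutions $\zeta$.

\begin{lemma}\label{lem:compact}
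We have $\|S(t,s)f\|_t\le C\|f\|_s$ for $s\le t\le4s$, and $M$ is compact on $X_1$.
\end{lemma}

\begin{proof}
The modulus of the kernel of $e^{tb\Delta}$ is $C_0G_t$, where $G_t=(\gamma/4\pi t)^{3/2}e^{-\gamma|x|^2/(4t)}$ and $G_t*G_s=G_{t+s}$. The potential in~\eqref{eq:lin} is bounded by $C/t$. Hence the $n$th term of the iterated Duhamel series for $S(t,s)f$ is at most $C_0(C\log(t/s))^n\,G_{t-s}*|f|/n!$. Since $|f|\le Cs\|f\|_sG_{2s}$, we obtain
\[
|S(t,s)f|\le Cs\|f\|_s\,G_{t+s},\qquad s\le t\le 4s.
\]
The first claim follows because $t+s\le2t$.

In particular $|Mf(x)|\le C\|f\|_1e^{-\gamma|x|^2/5}$, which is faster decay than $X_1$ requires. Duhamel's formula and $\|\nabla e^{tb\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ give $|\nabla Mf|\le C\|f\|_1$. The Arzel\`a--Ascoli theorem now gives compactness.
\end{proof}

\begin{lemma}\label{lem:mode}
There are $a>0$ and a radial solution $\zeta$ of~\eqref{eq:lin} such that $\zeta(1)\ne0$, $\|\zeta(t)\|_t\le t^a$ for $0<t\le1$, and
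\begin{equation}\label{eq:growth}
\|S(t,s)f\|_t\le C(t/s)^{3a/2}\|f\|_s,\qquad 0<s\le t.
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta_0(1)=M^n(R_{2^{-n}}\zeta_0)(1)$, and $\|(R_{2^{-n}}\zeta_0)(1)\|_1\le C4^{-na_0}$ by (H2). So the spectral radius of $M$ is $4^a$ for some $a\ge a_0$. The spectral radius formula gives $\|M^n\|\le C4^{3an/2}$, and~\eqref{eq:growth} follows from scaling and Lemma~\ref{lem:compact}.

As $M$ is compact, its complexification has an eigenvalue $\Lambda$ with $|\Lambda|=4^a$. Take an eigenvector $f$ with $\real f\ne0$, real parts being taken in the complexified space. Then $f_n=\real(\Lambda^{-n}f)\in X_1$ satisfies $Mf_{n+1}=f_n$ and $\|f_n\|_1\le C4^{-an}$. The conditions $(R_{2^{-n}}\zeta)(1)=f_n$ therefore define a single solution $\zeta$ on $t>0$. Lemma~\ref{lem:compact} gives $\|\zeta(t)\|_t\le Ct^a$ for $t\le1$, and we divide by $C$.
\end{proof}

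\begin{theorem}[The second solution]\label{thm:second}
There is a radial $w$ such that $u_1+w$ is a smooth solution of~\eqref{eq:CGL} on $\RR^3\times(0,1]$ and $0<\|w(t)\|_t\le t^a$ for all $t\in(0,1]$.
\end{theorem}

\begin{proof}
The equation for $w$ is~\eqref{eq:lin} with the additional term $\mathcal N(w)=i(2u_1|w|^2+\bar u_1w^2+|w|^2w)$. At time $s$, if $\|w\|_s,\|\tilde w\|_s\le1$, then
\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|_s\le Cs^{-1}(\|w\|_s+\|\tilde w\|_s)\|w-\tilde w\|_s .
\]
Let $W$ be the space of continuous radial functions on $\RR^3\times(0,1]$ with norm $\|w\|_W=\sup_tt^{-a}\|w(t)\|_t$, and consider
\[
w(t)=c\,\zeta(t)+\int_0^tS(t,s)\mathcal N(w(s))\,ds .
\]
We use~\eqref{eq:growth} and $\int_0^t(t/s)^{3a/2}s^{2a-1}ds=2t^{2a}/a$. On the ball $\|w\|_W\le2c\le1$, the integral term has norm at most $Cc^2$ and Lipschitz constant at most $Cc$. For small $c>0$ there is thus a fixed point, and $w(1)=c\zeta(1)+O(c^2)\ne0$.

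On each interval $[t_0,1]$ with $t_0>0$, the function $w$ is a bounded mild solution. It is therefore smooth, and $w(t_0)=0$ would force $w(1)=0$ by uniqueness.
\end{proof}

Set $u_2=u_1$ for $t\le0$ and $u_2=u_1+w$ for $0<t\le1$. A \emph{locally suitable weak solution} on $\RR^3\times[-1,1]$ is a distributional solution in $L^\infty_tL^2_{\rm loc}\cap L^2_tH^1_{\rm loc}$ such that
\begin{equation}\label{eq:energy}
\int|u|^2\psi(\cdot,t)+2\epsilon\int_{-1}^t\!\int|\nabla u|^2\psi\le\int_{-1}^t\!\int\Big(|u|^2\psi_t-2\real(b\,\bar u\nabla u\cdot\nabla\psi)\Big)
\end{equation}
for all $t\in(-1,1)$ and all $0\le\psi\in C_c^\infty(\RR^3\times(-1,1))$. One integration by parts turns~\eqref{eq:energy} into the form used in~\cite{DS}.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and assume (H). Then $u_1$ and $u_2$ are locally suitable weak solutions, with equality in~\eqref{eq:energy}. They lie in $L^\infty([-1,1],L^{3,\infty})\cap L^3_{\rm loc}$, are smooth away from $(0,0)$, and are unbounded near that point. Moreover,
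\[
u_j-u_0\in C([-1,1],H^\nu(\RR^3))\qquad\text{for }0\le\nu<1/2.
\]
They agree for $t\le0$, with common initial datum in $C^\infty\cap L^{3,\infty}$, and differ at every $t\in(0,1]$. Only $u_1$ is self-similar for $t>0$.
\end{theorem}

Scaling gives the same statement on any interval $[-T,T]$.

\begin{proof}
Let $u$ be $u_1$ or $u_2$. By Theorem~\ref{thm:second}, $|u|\le C/\varrho$ and $u$ is continuous away from $(0,0)$. It solves~\eqref{eq:CGL} for $t\neq0$, so by continuity it is a distributional solution away from $(0,0)$. Interior regularity on cylinders of radius $\varrho/4$ shows that it is smooth there, with
\begin{equation}\label{eq:bounds}
|\partial_t^m\nabla^ku|\le C_{k,m}\,\varrho^{-1-k-2m}.
\end{equation}
The set $\{\varrho<\eta\}$ has measure $C\eta^5$. So~\eqref{eq:bounds} gives $u\in L^3_{\rm loc}$ and $\nabla u\in L^2_{\rm loc}$ in space-time, while $|u|\le C/|x|$ gives the uniform bounds in $L^{3,\infty}$ and $L^2_{\rm loc}$.

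The weak formulation, and~\eqref{eq:energy} with equality, hold for test functions vanishing near $(0,0)$. Cutting off a general test function at $\varrho\sim\eta$ produces errors $O(\eta^2)$ and $O(\eta)$, respectively. Both identities therefore hold in general.

Integrating~\eqref{eq:bounds} in time gives $|\nabla^k(u-u_0)|\le C|x|^{-1-k}\min(1,|x|^{-2})$ for $k=0,1$ and $|t|\le1$. By dominated convergence, $u-u_0\in C([-1,1],W^{1,q})$ for $6/5\le q<3/2$. The embedding $W^{1,q}\subset H^{5/2-3/q}$ covers every $\nu<1/2$.

The solutions are unbounded because $p\ne0$. Finally, $\|w(t)\|_t$ is positive and tends to zero with $t$, whereas it would be constant if $u_2$ were self-similar.
\end{proof}

\section{One equation for the backward, forward and linearized solutions}\label{sec:ode}

Let $r=|x|$, and define $z$ and $s$ by
\[
z=\frac{r^2}{2|t|}=\frac{e^{2s}}{16}.
\]
From now on a prime denotes $d/ds$, and $|\cdot|$ is the maximum norm on vectors. We look for
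\begin{equation}\label{eq:ansatz}
u_1=\begin{cases}r^{\alpha_0-1}y_0(s),&t<0,\\ r^{\alpha_1-1}y_1(s),&t>0,\end{cases}
\qquad \zeta_0=r^{\alpha_2-1}y_2(s)+r^{\alpha_3-1}y_3(s),
\end{equation}
where $\alpha_0=\alpha_1=-i\beta$, $\alpha_2=2\lambda-i\beta$ and $\alpha_3=2\bar\lambda-i\beta$. We have $r\Delta u=\partial_r^2(ru)$ and $\partial_ts=-\operatorname{sign}(t)z/r^2$. Hence~\eqref{eq:CGL} and~\eqref{eq:lin} hold for $r,t\ne0$ provided that
\begin{equation}\label{eq:ode}
y_j''+A_jy_j'+h_j(y)=0,\qquad A_j=\frac{\sigma_jz}{b}+2\alpha_j-1,\qquad h_j=\alpha_j(\alpha_j-1)y_j+\frac ibg_j(y).
\end{equation}
Here $\sigma_0=-1$, $\sigma_1=\sigma_2=\sigma_3=1$, and
\[
g_0=|y_0|^2y_0,\quad g_1=|y_1|^2y_1,\quad g_2=2|y_1|^2y_2+y_1^2\bar y_3,\quad g_3=2|y_1|^2y_3+y_1^2\bar y_2.
\]
Each $g_j$ is a sum of at most three cubic monomials. If all $|\alpha_j|\le5$, it follows that
\begin{equation}\label{eq:lip}
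|h(y)-h(\tilde y)|\le(30+36)|y-\tilde y|=66|y-\tilde y|\qquad\text{for }|y|,|\tilde y|\le2.
\end{equation}
The equation for $y_0$ is decoupled from the other three, and~\eqref{eq:lip} holds for each of these two blocks.

\begin{lemma}\label{lem:bc}
Let $\beta\in\RR$, $p\neq0$ and $\real\lambda>0$. Suppose that $y$ solves~\eqref{eq:ode} on $\RR$ and that
\begin{enumerate}
\item as $s\to-\infty$, each $e^{(\alpha_j-1)s}y_j$ has a limit $\mu_j$, and $\mu_2\ne0$;
\item as $s\to+\infty$, we have $y_0,y_1\to p$ and $y_2,y_3=O(ze^{-\gamma z/2})$.
\end{enumerate}
Then (H) holds.
\end{lemma}

\begin{proof}
By the first condition, the functions~\eqref{eq:ansatz} are locally bounded near $x=0$ for $t\ne0$. Cutting off a test function at $r\sim\eta$ costs $O(\eta)$, so they are distributional, hence smooth, solutions across $x=0$. By the second condition, $u_1$ extends continuously to $t=0$, $x\ne0$, with value $u_0$. This is (H1).

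With $a_0=\real\lambda$, the two conditions give
\[
|\zeta_0|\le(2tz)^{a_0-1/2}(|y_2|+|y_3|)\le Ct^{a_0-1/2}e^{-\gamma z/4},
\]
which is the bound in (H2). The first summand of $\zeta_0$ is non-zero at $(x,t)=(0,1)$. If the second cancels it there, replace $(y_2,y_3)$ by $(iy_2,-iy_3)$, which also solves~\eqref{eq:ode}.
\end{proof}

\section{A criterion for the existence of an unstable eigenvalue}\label{sec:criterion}

Let $z_m=(65/64)^m/16$ for $0\le m\le640$. The point $z_0$ corresponds to $s=0$, and $Z=z_{640}\in(1274,1275)$ corresponds to $s_*=320\log(65/64)<5$.

We build an approximate solution $Y$ from three kinds of truncated series $P(\tau)=\sum_{k=0}^{80}c_k\tau^k$, each used for $0\le\tau\le1$. We omit the index $j$ and write $f_k$ for the coefficient of $\tau^k$ in $(i/b)g(P)$. The recurrences come from inserting the series into~\eqref{eq:ode}.
\begin{itemize}
\item \emph{The piece at zero} has $\tau=z/z_0$, $Y=\tau^{(1-\alpha)/2}P$, and
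\[
(2k+2)(2k+3)c_{k+1}=-(\sigma z_0/b)(2k+1-\alpha)c_k-f_k .
\]
\item \emph{The piece at infinity} has $\tau=Z/z$, $Y=P$, and
\[
(2k+2)(\sigma Z/b)c_{k+1}=(\alpha-2k)(\alpha-2k-1)c_k+f_k .
\]
\item \emph{A step} from $z_m$ has $z=z_m(1+\tau/q)$ and $Y=P$. It ends at $z_{m+1}$ if $q=64$ and at $z_{m-1}$ if $q=-65$. Here $d/ds=2(q+\tau)\partial_\tau$. Given the initial data $(c_0,v_0)$ for $(Y,Y')$, and $v_{-1}=0$, we set
\begin{align*}
q(2k+2)c_{k+1}&=v_k-2kc_k,\\
q(2k+2)v_{k+1}&=-(\sigma z_m/b)(v_k+v_{k-1}/q)-(2k+2\alpha-1)v_k-\alpha(\alpha-1)c_k-f_k .
\end{align*}
\end{itemize}

The unknowns are $(\beta+ip,\mu_0,\mu_1,\mu_3,\lambda)\in\CC^5$, with $\beta$ and $p$ real, and we fix $\mu_2=1/10$. For $s<0$, $Y$ is the piece at zero with $c_0=(\mu_0,\mu_1,\mu_2,\mu_3)$. For $s>s_*$, it is the piece at infinity with $c_0=(p,p,0,0)$, so that $Y_2=Y_3=0$ there. In between, $Y_0$ consists of $640$ inward steps, and $\hat Y=(Y_1,Y_2,Y_3)$ consists of $640$ outward steps.

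Suppose that the unknowns and the initial data of the steps are continuous functions on the polydisc $D=\{\theta\in\CC^5:|\theta|\le1\}$. Define the mismatch
\[
F(\theta)=\big(Y_0(0^+)-Y_0(0^-),\ Y_0'(0^+)-Y_0'(0^-),\ \hat Y(s_*^-)-\hat Y(s_*^+)\big)\in\CC^5 .
\]

\begin{theorem}[Existence criterion]\label{thm:criterion}
Let $|\epsilon-0.1681|\le10^{-3}$ and $\rho=2^{-112}$. Suppose that for every $\theta\in D$:
\begin{itemize}
\item[(C1)] $\real\lambda>0$, $|\lambda-1.6i|<0.1$ and $|\beta+ip-(1.26+1.16i)|<0.1$;
\item[(C2)] $|c_k|\le1.7\cdot8^{-k}$ for all coefficients of all the series;
\item[(C3)] the moduli of the jumps of $Y_j$ and $Y_j'$ at the starting points of their steps have total sum at most $10^{-58}$;
\item[(C4)] $|F(\theta)-\rho\theta|\le\rho/10$ and $|\hat Y'(s_*^-)-\hat Y'(s_*^+)|\le\rho$.
\end{itemize}
Then (H) holds.
\end{theorem}

These assumptions imply $\gamma Z>200$, $|\alpha_j|\le5$, $0\le\real\alpha_j\le1$ and $|Y|<1.95$. The proof uses the three lemmas of the next section.

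\begin{proof}
Lemma~\ref{lem:shadow} provides exact solutions $y_0^-$ on $(-\infty,0]$, $y_0^+$ on $[0,\infty)$ and $\hat y=(y_1,y_2,y_3)$ on $(-\infty,s_*]$. Together with their derivatives, they are within $\rho/20$ of $Y$. At their infinite endpoints they behave as Lemma~\ref{lem:bc} requires.

Continue $\hat y$ past $s_*$, and put $E=\hat y-\hat Y$ there. By (C4), $|E(s_*)|\le1.2\rho$ and $|E'(s_*)|\le1.1\rho$. As long as $|E|\le2\rho$, the bound~\eqref{eq:lip} and Lemma~\ref{lem:defect} allow us to apply Lemma~\ref{lem:tail} with $\delta=10^{-60}$. It gives
\[
|E(s)-E(s_*)|\le\frac{1.1\rho+66\rho+\delta}{200}<0.34\rho .
\]
So $|E|$ never reaches $2\rho$, the solution is global, and $E(\infty)$ exists. We also have $|E_j'|'\le-199|E_j'|+133\rho$, whence $|E'|\le1.1\rho$. Applying Lemma~\ref{lem:tail} from later starting points shows that $E(s)\to E(\infty)$ uniformly in $\theta$. Therefore
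\[
\Phi(\theta)=\big((y_0^+-y_0^-)(0),\ (y_0^+-y_0^-)'(0),\ E(\infty)\big)
\]
is continuous on $D$, and $|\Phi(\theta)-\rho\theta|\le(0.1+0.1+0.34)\rho<\rho$. The map $\theta\mapsto\theta-\Phi(\theta)/\rho$ sends $D$ into itself, so $\Phi$ has a zero by Brouwer's theorem. At this zero we obtain a solution of~\eqref{eq:ode} on $\RR$ which tends to $(p,p,0,0)$ as $s\to\infty$.

It remains to prove the decay of $V=(y_2,y_3)$. It satisfies the hypothesis of Lemma~\ref{lem:tail} with $\delta=0$, and $V(\infty)=0$. For $s\ge s_*$ this gives
\[
200\sup_{[s,\infty)}|V|\le|V'(s)|+33\sup_{[s,\infty)}|V|,
\]
so $|V|\le|V'|/167$. The equation now yields $|V'|'\le(2-\gamma z)|V'|$. Since $z'=2z$, we conclude that $|V|\le|V'|\le Cze^{-\gamma z/2}$, and Lemma~\ref{lem:bc} applies.
\end{proof}

\section{Solutions at zero and at infinity}\label{sec:estimates}

We keep the assumptions of Theorem~\ref{thm:criterion}. Derivatives of moduli are one-sided. Let $d_j=Y_j''+A_jY_j'+h_j(Y)$ be the defect of $Y$.

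\begin{lemma}\label{lem:defect}
On each piece and each step, $|d_j|\le10^{-60}\tau^{79}$.
\end{lemma}

\begin{proof}
The defect is a polynomial in $\tau$, apart from the factor $\tau^{(1-\alpha)/2}$ on the piece at zero, which has modulus at most one. By the recurrences, this polynomial vanishes to order at least $79$ at $\tau=0$. We bound it on the complex circle $|\tau|=7$, letting conjugation act only on coefficients. There (C2) gives $|P|,|P_\tau|\le13.6$ and $|P_{\tau\tau}|\le27.2$.

For a step, $|q+\tau|\le72$ and $|A_j|\le1430$, so
\[
|Y''|\le6\cdot10^5,\qquad|A_jY_j'|\le1430\cdot2000,\qquad|h|\le30\cdot13.6+3\cdot13.6^3<8000 .
\]
The sum is less than $4\cdot10^6$. On the pieces at zero and infinity, $d/ds$ acts on $P$ as $2\tau\partial_\tau+1-\alpha$ and $-2\tau\partial_\tau$, respectively, and at zero the cubic term has an extra factor $\tau$. The same bound holds for them. The claim follows from the Schwarz lemma, since $4\cdot10^6\cdot7^{-79}<10^{-60}$.
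\end{proof}

\begin{lemma}\label{lem:shadow}
There are solutions $y_0^-$ on $(-\infty,0]$, $y_0^+$ on $[0,\infty)$ and $\hat y$ on $(-\infty,s_*]$ of the respective blocks of~\eqref{eq:ode}, whose values and derivatives depend continuously on $\theta$. In each case the difference $E$ from $Y$ satisfies $|E|,|E'|\le\rho/20$, and $E=O(e^{-158|s|})$ at the infinite endpoint.
\end{lemma}

\begin{proof}
We integrate away from the infinite endpoint. For $\hat y$ and $y_0^-$ this is the direction of increasing $s$, and $-\real A_j\le2$ on the interval. For $y_0^+$ it is the direction of decreasing $s$, and $\real A_0\le-1$. After a reflection the three cases are alike, so we treat $\hat y$.

Let $N(E)=\max_j(7|E_j|+|E_j'|)$. Let $y^T$ be the solution having the same value and derivative as $\hat Y$ at $s=-T<0$. As long as $|y^T|\le2$, the bound~\eqref{eq:lip} shows that $N=N(y^T-\hat Y)$ satisfies $N'\le10N+|d|$ between the nodes. Let $\omega$ be the measure $|d|\,ds$ plus the jumps of $\hat Y$, measured by $N$. Gr\"onwall's inequality, (C3) and Lemma~\ref{lem:defect} give
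\[
N(y^T-\hat Y)(s)\le\int_{-\infty}^se^{10(s-s')}\,d\omega(s')\le e^{50}(7\cdot10^{-58}+6\cdot10^{-60})<\rho/20 .
\]
Since $|Y|<1.95$, the bound $|y^T|\le2$ persists up to $s_*$. For $s<0$ the integral is at most $e^{158s}$. Applying the same inequality to two exact solutions gives $N(y^{T'}-y^T)(s)\le e^{10(s+T)-158T}$ for $T'>T$ and $s\ge-T$. Thus $y^T$ converges in $C^1_{\rm loc}$ as $T\to\infty$, uniformly in $\theta$, and the limit has the stated properties.
\end{proof}

The last lemma is all we need for the forward and linearized solutions at infinity.

\begin{lemma}\label{lem:tail}
Let $I$ be an interval with left endpoint $s_1\ge s_*$. Let $E$ be a vector function on $I$ whose components satisfy $|E_j''+A_jE_j'|\le66|E|+\delta$, with $\real A_j\ge\gamma z-1$. Then
\[
\int_I|E_j'|\,ds\le\frac{|E'(s_1)|+33\sup_I|E|+\delta}{\gamma z(s_1)} .
\]
\end{lemma}

\begin{proof}
We have $|E_j'|'\le(1-\gamma z)|E_j'|+66|E|+\delta$. As $z'=2z$, this implies
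\[
\big(|E_j'|/z\big)'\le-\gamma|E_j'|+(66|E|+\delta)/z .
\]
Integrate over $I$ and use $\int_{s_1}^\infty ds/z=1/(2z(s_1))$.
\end{proof}

\section{Implementation}\label{sec:code}

The program below is written for Python 3.8 or later and uses only the standard library. It treats all $\theta\in D$ at once by the affine arithmetic of Comba and Stolfi~\cite{CS}. Write $\theta_j=\vartheta_j+i\vartheta_{j+5}$ with $\vartheta\in[-1,1]^{10}$. An object \texttt{A(x,y,r)} has integer entries and encloses the functions $\phi$ satisfying
\[
\Big|2^{320}\phi(\vartheta)-(x_0+iy_0)-\sum_{l=1}^{10}(x_l+iy_l)\vartheta_l\Big|\le r .
\]
The field \texttt{c} bounds the constant term, and \texttt{d} bounds the deviation from it. In a product, everything except the affine part goes into the radius. The added $23$ covers the $22$ rounded coefficients and the rounding of the radius. The constants \texttt{b} and \texttt{binv} enclose $b$ and $1/b$ for $|\epsilon-0.1681|\le10^{-70}$.

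The function \texttt{piece} runs the recurrences of Section~\ref{sec:criterion} and returns $(Y,Y')$ at $\tau=1$. Each step starts from the affine part of the preceding end value, so the discarded radii bound the jumps. Six Newton iterations choose the unknowns as affine functions of $\theta$, aiming at $F(\theta)\approx\rho\theta$. They need no justification, since only the final call of \texttt{shoot} enters the test. If the four printed values are \texttt{True}, then (C1)--(C4) hold. As stated in the introduction, we have not run the program.

{\footnotesize
\begin{verbatim}
from fractions import Fraction as Fr
from math import floor, isqrt
P = 320; ONE = 2**P; RHO = 2**(P - 112)

class A:
    def __init__(s, x, y, r):
        s.x, s.y, s.r = x, y, r
        s.c = isqrt(x[0]**2 + y[0]**2) + 1
        s.d = sum(map(abs, x[1:] + y[1:])) + r
    def __add__(s, t):
        return A([u + v for u, v in zip(s.x, t.x)],
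                 [u + v for u, v in zip(s.y, t.y)], s.r + t.r)
    def __mul__(s, t):
        (a, b, c, d), *L = zip(s.x, s.y, t.x, t.y)
        x = [a*c - b*d] + [a*u - b*v + c*p - d*q for p, q, u, v in L]
        y = [a*d + b*c] + [a*v + b*u + c*q + d*p for p, q, u, v in L]
        r = s.c*t.r + t.c*s.r + s.d*t.d
        return A([u >> P for u in x], [u >> P for u in y], (r >> P) + 23)
    def __sub__(s, t): return s + K(-1)*t
    def bar(s): return A(s.x, [-u for u in s.y], s.r)

def K(u, v=0, r=2):                       # the constant u + iv
    return A([floor(Fr(u)*ONE)] + [0]*10, [floor(Fr(v)*ONE)] + [0]*10, r)
def size(s): return Fr(s.c + s.d, ONE)    # upper bound for the modulus
def conv(f, g): return sum((u*v for u, v in zip(f, g[::-1])), K(0))

e, R = Fr(1681, 10000), ONE // 10**69
b, binv = K(e, 1, R), K(e/(1 + e*e), -1/(1 + e*e), R)
Z = [Fr(65, 64)**m / 16 for m in range(641)]
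coef, jump = [], []

def piece(q, sz, al, n, y, v=None):       # sz = sigma*z at the node
    if v:
        jump.extend(u.r for u in y + v)
        y, v = [[A(u.x, u.y, 0) for u in L] for L in (y, v)]
    c, dc = [[u] for u in y], [[K(0), u] for u in (v or y)]
    w, m, sq = K(sz)*binv, [], []
    for k in range(n):
        cb = [[u.bar() for u in f] for f in c]
        m.append(conv(c[0], cb[0])); sq.append(conv(c[0], c[0]))
        G = [conv(m, c[0])] + [K(2)*conv(m, c[j]) + conv(sq, cb[3 - j])
                               for j in range(1, len(c))]
        for a, f, df, g in zip(al, c, dc, G):
            g = K(0, 1)*binv*g
            if q == 'zero':
                t = (w*(K(2*k + 1) - a)*f[k] + g)*K(Fr(-1, 2*k + 3))
            elif q == 'inf':
                t = ((a - K(2*k))*(a - K(2*k + 1))*f[k] + g)*b*K(1/sz)
            else:
                t = (df[-1] - K(2*k)*f[k])*K(Fr(1, q))
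                g = g + a*(a - K(1))*f[k] + w*df[-2]*K(Fr(1, q))
                g = g + (w + a + a + K(2*k - 1))*df[-1]
                df.append(g*K(Fr(-1, q*(2*k + 2))))
            f.append(t*K(Fr(1, 2*k + 2)))
    coef.append(max(size(u)*8**k for f in c for k, u in enumerate(f)))
    y = [sum(f, K(0)) for f in c]
    v = [sum((K(2*k)*u for k, u in enumerate(f)), K(0)) for f in c]
    if q == 'zero':
        return y, [t + (K(1) - a)*u for a, u, t in zip(al, y, v)]
    return y, [K(-1 if q == 'inf' else q + 1)*t for t in v]

def shoot(X, n):                          # F, then three jumps in slope
    coef.clear(); jump.clear()
    u, mu0, mu1, mu3, lam = X
    a, p = (u + u.bar())*K(0, '-1/2'), (u - u.bar())*K(0, '-1/2')
    al = [a, a + K(2)*lam, a + K(2)*lam.bar()]
    B = piece('inf', -Z[640], [a], n, [p])
    H = piece('zero', Z[0], al, n, [mu1, K('1/10'), mu3])
    for m in range(640):
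        B = piece(-65, -Z[640 - m], [a], n, *B)
        H = piece(64, Z[m], al, n, *H)
    B0 = piece('zero', -Z[0], [a], n, [mu0])
    H0 = piece('inf', Z[640], al, n, [p, K(0), K(0)])
    return [s - t for s, t in zip(sum(B + H, []), sum(B0 + H0, []))]

def unit(j): return [RHO*(i == j) for i in range(11)]
T = [A(unit(1 + j), unit(6 + j), 0) for j in range(5)]       # rho*theta
start = [(1.26384, 1.15869), (-0.25206, -0.58305), (0.30005, -0.80043),
         (0.0595, -0.0471), (0.0123, 1.6097)]
X = [K(*g) + t for g, t in zip(start, T)]
for n in (32, 32, 32, 32, 48, 48):        # Newton, by column operations
    F = shoot(X, n)[:5]
    C = list(zip(*([u.x for u in F] + [u.y for u in F]
                   + [u.x for u in X] + [u.y for u in X])))
    for i in range(10):
        p = C.pop(max(range(i + 1, 11), key=lambda j: abs(C[j][i])))
        C = [[u - v*c[i]//p[i] for u, v in zip(c, p)] for c in C]
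        C.insert(i + 1, [v*RHO//p[i] for v in p])
    X = [A([c[10 + j] for c in C], [c[15 + j] for c in C], 0)
         for j in range(5)]

F, rho = shoot(X, 80), Fr(RHO, ONE)
print(X[4].x[0] > X[4].d and 10*size(X[4] - K(0, '1.6')) < 1
      and 10*size(X[0] - K('1.26', '1.16')) < 1,                 # (C1)
      10*max(coef) <= 17,                                        # (C2)
      10**58*sum(jump) <= ONE,                                   # (C3)
      all(10*size(s - t) <= rho for s, t in zip(F, T))
      and all(size(s) <= rho for s in F[5:]))                    # (C4)
\end{verbatim}
}

\appendix
\section{Approximations of the parameters}\label{sec:start}

Nothing in this appendix is rigorous, and no proof above depends on it.

Four of the five starting values are converted from the numbers $\kappa,\mu,\nu,p_Q,\lambda$ in~\cite[Section~4]{DS}. The eigenvalue $\lambda$ is unchanged, and
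\[
\beta=1/\kappa,\qquad p=|p_Q|,\qquad(\mu_0,\mu_1)=(16\kappa)^{-(1+i\beta)/2}\,\frac{|p_Q|}{p_Q}\,(\mu,\nu).
\]
Judging by the value of $\hat\gamma_1$ given there, the enclosure printed for $p_Q$ in~\cite[Theorem~4.1]{DS} is in fact an enclosure of the quantity called $p_{Q,0}$. We have accordingly used $p_Q\approx1.15869\,e^{0.37476i}$.

The value of $\mu_3$ comes from a hand integration by Numerov's method, with step $0.2$ in $\xi=|x|/\sqrt{2\kappa t}$. Each of the two decay conditions determines the ratio of the two components of the eigenfunction at $\xi=0.2$. They gave $-0.17-0.71i$ and $-0.20-0.71i$, which is consistent with $\lambda$ being an eigenvalue.

The thresholds in (C2)--(C4) were chosen from the following estimates. The hand integration suggests that $\max|y_j|\approx1.45$, and that the series at zero converge for $z<0.54$, which exceeds $8z_0$. The jumps are quadratic in the width of the parameter set, and $\rho^2\approx4\cdot10^{-68}$. The Gaussian part of the solution, which the piece at infinity omits, carries the factor $e^{-\gamma Z/2}<10^{-45}$.

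\begin{thebibliography}{99}
\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. 196 (2022), 415--455.
\bibitem{CIJP} M.~Cadiot, A.~D.~Ionescu, H.~Jia and S.~Palasek, \emph{On the non-uniqueness of solutions of the axi-symmetric swirl-free Navier--Stokes equations, II}, arXiv:2611.27984.
\bibitem{CS} J.~L.~D.~Comba and J.~Stolfi, \emph{Affine arithmetic and its applications to computer graphics}, Proceedings of SIBGRAPI, 1993.
\bibitem{DF} J.~Dahne and J.-L.~Figueras, \emph{Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations}, arXiv:2410.05480.
\bibitem{DS} J.~Dahne and V.~\v{S}ver\'ak, \emph{Non-uniqueness for the complex Ginzburg--Landau equation}, arXiv:2609.08985.
\bibitem{DoS} R.~Donninger and B.~Sch\"orkhuber, \emph{Self-similar blowup for the cubic Schr\"odinger equation}, arXiv:2406.16597.
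\bibitem{EK} M.~Escobedo and O.~Kavian, \emph{Variational problems related to self-similar solutions of the heat equation}, Nonlinear Anal. 11 (1987), 1103--1133.
\bibitem{HWY} T.~Y.~Hou, Y.~Wang and C.~Yang, \emph{Nonuniqueness of Leray--Hopf solutions to the unforced incompressible 3D Navier--Stokes equation}, arXiv:2509.25116.
\bibitem{JS} H.~Jia and V.~\v{S}ver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. 268 (2015), 3734--3766.
\bibitem{Mo} R.~E.~Moore, \emph{A test for existence of solutions to nonlinear systems}, SIAM J. Numer. Anal. 14 (1977), 611--615.
\bibitem{PS} P.~Plech\'a\v{c} and V.~\v{S}ver\'ak, \emph{On self-similar singular solutions of the complex Ginzburg--Landau equation}, Comm. Pure Appl. Math. 54 (2001), 1215--1242.
\end{thebibliography}

\end{document}
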